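\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}\newcommand{\T}{\mathcal T}
\newcommand{\sP}{\mathsf P}\newcommand{\Pd}{\mathcal P_d^{\mathrm{gr}}}
\newcommand{\HMF}{\mathrm{HMF}}\newcommand{\Hb}{\mathrm{HMF}_{\mathrm{bi}}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\ot}{\otimes}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Topological defects in Landau-Ginzburg models\\[.3em] and stability of matrix bifactorisations}
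\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We attach to every quasi-homogeneous potential $W$ a canonical semi-simple rigid tensor category $\T(W)$ of graded matrix bifactorisations. Its objects are those which a) preserve polystable matrix factorisations under fusion, and b) attain an upper bound on the quantum dimension. For all simple singularities we prove that $\T(W)$ is the category of defects predicted by the $N=2$ minimal model of the same ADE type. In particular, for $W=x^d$ it consists exactly of the sums of permutation-type factorisations with consecutive index sets. This supplies the selection criterion for defects that Davydov, Ros Camacho and Runkel found missing from the Landau-Ginzburg / conformal field theory correspondence.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper describes, in terms of the potential alone, the matrix bifactorisations which should correspond to topological defects of a conformal field theory. The description applies to every quasi-homogeneous potential, and we prove that it gives the expected answer whenever the central charge is below $3$. It is suggested by physics, which we recall first. The later sections use only algebra.

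\medskip

A Landau-Ginzburg model with potential $W$ is expected to flow to an $N=2$ superconformal field theory, of central charge $3\hat c$. Its B-type defects are the graded matrix factorisations of $W(x)-W(y)$, and these form a tensor category $\Hb(W)$ \cite{BR}. The Landau-Ginzburg / conformal field theory correspondence predicts that some full tensor subcategory of $\Hb(W)$ is a category of topological defects in the infrared. For a rational theory, given by a vertex operator algebra $V$ and a module category $\mathcal B$, the relevant defects are the module endofunctors of $\mathcal B$.

For $W=x^d$ such an equivalence was proved by Davydov, Ros Camacho and Runkel \cite{DRCR} for odd $d$, and by Ros Camacho and Wasserman \cite{RW} for all $d$. It identifies a subcategory $\Pd\subset\Hb(x^d)$ with the Neveu-Schwarz category $\C(N{=}2,d)_{NS}$ of the minimal model. The subcategory is specified by listing its objects. The introduction of \cite{DRCR} ends by observing that no criterion is known for selecting it from $W$. Fusion rules cannot serve as one, since $\Hb(x^d)$ also contains the Galois conjugates of $\Pd$.

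Two properties of topological defects can be stated on the Landau-Ginzburg side.
\begin{enumerate}
\item {\em Fusion with boundary conditions.} A topological defect takes superconformal boundary conditions to superconformal ones and does not change their phase. This persists when a second, decoupled theory is added. The superconformal boundary conditions are expected to be the polystable matrix factorisations for a distinguished stability condition \cite{Wa,KST,To}.
\item {\em The $g$-factor.} The $g$-factor of an elementary topological defect is the modulus of its quantum dimension. For a bifactorisation $D$, the first should be a number $\lambda(D)$ read off from the R-charges of its generators. The second is given by the residue formula of \cite{CM}.
\end{enumerate}
We call a bifactorisation {\em topological} if it has both properties (Definition \ref{def:top}). Our main results are the following.

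\medskip\noindent{\bf Theorem \ref{thm:T}.} {\em For every potential $W$, the topological bifactorisations form a semi-simple rigid tensor category $\T(W)$, without morphisms of negative R-charge.}

\medskip\noindent{\bf Theorem \ref{thm:ADE}.} {\em If $W$ is a simple singularity with Coxeter number $d$, then $\T(W)$ is tensor equivalent to the category of module endofunctors of the $\C(N{=}2,d)_{NS}$-module category of the same ADE type. In particular, $\T(x^d)=\Pd$.}

\medskip

Property 1 involves all boundary conditions, but it often follows from property 2. Theorem \ref{thm:rec} gives three situations in which a fusion subcategory lies in $\T(W)$ as soon as $\lambda=|\dim|$ on its simple objects. One of them is $\hat c<1$. In that range $\T(W)$ is therefore the largest fusion subcategory with $\lambda=|\dim|$, a description which does not mention stability.

\medskip

Besides \cite{DRCR,RW}, we build on the orbifold equivalences between simple singularities of Carqueville, Ros Camacho and Runkel \cite{CRCR}. These works provide the bifactorisations and tensor equivalences in Theorem \ref{thm:ADE}. What we add is the criterion, the structure theory for general $W$, and the proof that these bifactorisations and no others satisfy the criterion. Stability conditions invariant under a fusion category were studied by Dell, Heng and Licata \cite{DHL}; here invariance is a conclusion.

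The stability condition we use is the one conjectured by Toda \cite{To}. It was constructed for simple singularities in \cite{KST}, for quintic threefolds in \cite{OAI}, and for all smooth projective hypersurfaces by Aravena, Liu and Tevelev \cite{ALT}. We need it for weighted polynomials with possibly non-isolated singularities, together with its uniqueness. Appendix \ref{app} therefore contains a proof. This is a tool, and we claim no novelty for it.

Section \ref{sec:stab} compares stability with restriction to a hyperplane and shows that the unit bifactorisation is stable. Section \ref{sec:top} proves the inequality $|\dim D|\le\lambda(D)$ by a tensor power argument and deduces Theorem \ref{thm:T}. Section \ref{sec:fus} treats fusion subcategories. In Section \ref{sec:ADE} we determine the cases of equality for $x^d$ and transport the result to types D and E.

\medskip

Two questions remain open. For $\hat c\ge1$ we do not know whether {\em every} fusion subcategory with $\lambda=|\dim|$ lies in $\T(W)$. Nor do we construct a vertex operator algebra from $W$, so in that range the identification of $\T(W)$ with conformal field theory is a prediction.

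\subsection*{Notation}

We work over $\bC$ and use slicings as in \cite{Br}. For a slicing $\sP$ and an interval $J$, the objects whose Harder-Narasimhan (HN) factors have phases in $J$ form the subcategory $\sP(J)$. The largest and smallest phases of $E$ are $\phi^\pm(E)$, and the {\em top factor} is the HN factor of phase $\phi^+(E)$. A slicing is {\em compatible} with an additive function $Z$ if $Z(E)\in\bR_{>0}e^{i\pi\phi}$ for $0\ne E\in\sP(\phi)$. Then $\sP(\phi)$ is abelian; its simple objects are called {\em stable} and its semi-simple objects {\em polystable}. We often use that
\begin{equation}\label{eq:ray}
E\in\sP(\phi-1,\phi]\ \text{ and }\ Z(E)\in\bR_{>0}e^{i\pi\phi}\quad\Longrightarrow\quad E\in\sP(\phi)\ ,
\end{equation}
and the same with $\sP[\phi,\phi+1)$.

\section{Stability of graded matrix factorisations}\label{sec:stab}

\subsection{Graded matrix factorisations and hyperplanes}

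Let $S=\bC[x_1,\dots,x_n]$, where $x_k$ has rational degree $w_k\in(0,1]$, and let $W\in S$ be homogeneous of degree $2$. Put $\hat c=\sum_k(1-w_k)$. We call $W$ a {\em potential} if its Jacobi ring is finite dimensional. This is not assumed unless stated.

We write $\HMF(W)$ for the homotopy category of finite rank $\bR$-graded matrix factorisations of $W$. As in \cite{DRCR}, differentials are odd of degree $1$ and morphisms are even of degree $0$. This category is triangulated and idempotent complete, with finite dimensional morphism spaces. The functor $\sh t$ lowers all degrees by $t$, so $\Hom(E,E'\sh t)$ consists of the maps of R-charge $t$. The suspension is $[1]=\Pi\sh1$, where $\Pi$ changes parity. All slicings in the main text are $\Pi$-invariant, and we omit $\Pi$ from formulas.

Let $\mathfrak m=(x_1,\dots,x_n)$ and let $H(E)$ be the homology of $E/\mathfrak mE$. Every object has a {\em reduced} representative, whose differential vanishes modulo $\mathfrak m$. Hence $E\simeq0$ if and only if $H(E)=0$. Elements of degree $-a$ are said to have {\em height} $a$. We set
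$$
\rk E=\dim H(E)\ ,\qquad Z(E)=\sum_a\dim H(E)_{\text{height }a}\;e^{i\pi a}\ .
$$
The function $Z$ is additive on triangles.

Let $x$ be one of the variables, of degree $w$, and put $\gamma=(1-w)/2$. Write $W=W'+xv$ with $W'=W|_{x=0}$. There are functors $i^*E=E/xE$ and $i_*:\HMF(W')\to\HMF(W)$. The latter extends scalars and tensors with the factorisation $(x,v)$ of $xv$, whose generators have heights $0$ and $2\gamma$. Since $i_*F$ is a free resolution of $F$, the functor $i^*$ is left adjoint to $i_*$. Dualising shows that $i^*\sh{-2\gamma}$ is right adjoint to it. The unit of the first adjunction fits into a triangle
\begin{equation}\label{eq:cone}
E\sh{-w}\xrightarrow{\ x\ }E\longrightarrow i_*i^*E\longrightarrow E\sh{2\gamma}\ .
\end{equation}
Moreover $Z(i^*E)=Z(E)$ and $Z(i_*F)=2\cos(\pi\gamma)e^{i\pi\gamma}Z(F)$.

Pushing $\bC$ forward along all variables gives the Koszul factorisation $K$ of the residue field. The iterated cone of $x_1,\dots,x_n$ on $E$ is $H(E)\ot_\bC K$. By adjunction, maps $E\to K\sh t$ and $K\sh t\to E$ of either parity compute $H(E)$ in heights $t$ and $t+\hat c$, respectively.

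\subsection{Semistable factorisations}

The following is proved in Appendix \ref{app}.

\begin{thm}\label{thm:stab}
There is a slicing $\sP$ of $\HMF(W)$ such that {\rm(i)} $\sP$ is compatible with $Z$, {\rm(ii)} $\sP(\phi)\sh t=\sP(\phi+t)$ for all $\phi,t$, and {\rm(iii)} $K\in\sP(\hat c/2)$. Any slicing satisfying {\rm(i)} and {\rm(ii)} differs from $\sP$ by adding an even integer to all phases. For a coordinate hyperplane, $F\in\sP(\phi)$ if and only if $i_*F\in\sP(\phi+\gamma)$.
\end{thm}

\begin{lem}\label{lem:res}
\begin{enumerate}
\item[a)] For $E\neq0$ we have $\phi^-(i^*E)\le\phi^-(E)$ and $\phi^+(E)\le\phi^+(i^*E)$.
\item[b)] If $i^*E$ is semistable or stable, then so is $E$, with the same phase.
\item[c)] If $w<1$, then $i_*$ takes stable objects to stable objects.
\item[d)] There is a constant $C$ with $\rk E\le C\,|Z(E)|$ for all semistable $E$. In particular, each $\sP(\phi)$ has finite length.
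\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:cone}, $i^*\sP(\phi)\subset\sP[\phi-\gamma,\phi+\gamma]$. Note that $\gamma<\frac12$.

a) Let $G\to E\to Q$ be the triangle defined by the top factor $G$, of phase $\phi$. As $Z(i^*G)=Z(G)$, we have $\phi^+(i^*G)\ge\phi$. As $i^*Q[-1]\in\sP(<\phi)$, the top factor of $i^*G$ maps non-trivially to $i^*E$. The other inequality is dual.

b) Semistability follows from a). Let $G\to E\to Q$ be a short exact sequence in $\sP(\phi)$ with non-zero terms. If $i^*E\in\sP(\phi)$, the restricted triangle gives $i^*G\in\sP[\phi-\gamma,\phi]$ and $i^*Q\in\sP[\phi,\phi+\gamma]$. By \eqref{eq:ray} both lie in $\sP(\phi)$, so $i^*E$ is not stable.

c) Let $F$ be stable and $f:G\to i_*F$ a non-zero monomorphism in $\sP(\phi)$. Then $f$ factors through $i_*i^*G$, so $x:G\sh{-w}\to G$ lifts to the fibre of $f$. That fibre has phase $\phi-1<\phi-w$. Hence $x=0$ and $i_*i^*G\simeq G\oplus G\sh{2\gamma}$. It follows that $G\simeq i_*G'$, where $G'$ is the lowest HN factor of $i^*G$, and that $f=i_*g$ for a non-zero $g:G'\to F$. As $g$ is an epimorphism, so is $f$.

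d) For semistable $E$, the values of $|Z|$ on the HN factors of $i^*E$ add up to at most $|Z(E)|/\cos\pi\gamma$. Now use $\rk E=\rk i^*E$, subadditivity of $\rk$, and induction on $n$.
\end{proof}

For a potential $W$, the unit $I$ of $\Hb(W)=\HMF(W(x)-W(y))$ is the Koszul factorisation on the elements $x_k-y_k$. It satisfies $I|_{y=0}\simeq K$ and $\End(I)=\bC$.

\begin{prop}\label{prop:unit}
The unit $I$ is stable of phase $\hat c/2$.
\end{prop}

\begin{proof}
Semistability and the phase follow from Lemma \ref{lem:res}\,b). Split the variables as $x=(x',x'')$, where $x''$ are those of degree $1$. For degree reasons the derivatives of $W$ by $x'$ vanish on $x'=0$. So the quadratic form $q=W(0,x'')$ is non-degenerate, and $\Hb(q)$ is semi-simple by Kn\"orrer periodicity. Its unit is indecomposable, hence stable. Now $I|_{y'=0}$ is the push-forward of this unit along the variables $x'$. Apply parts c) and b) of Lemma \ref{lem:res}.
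\end{proof}

\section{The tensor category of topological defects}\label{sec:top}

\subsection{Two dimensions of a bifactorisation}

Let $W(x)$ and $W'(y)$ be potentials with the same $\hat c$, in numbers of variables of the same parity. A {\em defect} from $W'$ to $W$ is an object $D$ of $\HMF(W(x)-W'(y))$. A {\em spectator} is any further potential $U(z)$, possibly in no variables. Tensoring over $\bC[y]$ gives triangulated functors
$$
D\ot-\ :\ \HMF(W'+U)\longrightarrow\HMF(W+U)
$$
which commute with $\sh t$. We write $\boxtimes$ for the tensor product over $\bC$.

We use the following facts from \cite{CM,CR2}. A defect $D$ has a two-sided adjoint $D^\dagger$, which is the dual module shifted by $\sh{\hat c}$. The adjunction maps define the left and right {\em quantum dimensions} $\dim_lD,\dim_rD\in\bC$. By the residue formula these are linear functionals of the Chern character of $D$, so they are additive on triangles. Up to sign, they are multiplicative under $\ot$ and $\boxtimes$ and are exchanged by $\dagger$. If both are non-zero, the units are direct summands of $D^\dagger\ot D$ and $D\ot D^\dagger$. A statement about $\dim D$ will refer to both quantum dimensions.

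The second dimension is
$$
\lambda(D)=Z(D)/Z(I')\ ,
$$
where $I'$ is the unit for $W'$. Since $Z(I')\in\bR_{>0}e^{i\pi\hat c/2}$, we have $\lambda(D^\dagger)=\overline{\lambda(D)}$ when $W=W'$.

\begin{lem}\label{lem:lambda}
$Z(D\ot E)=\lambda(D)Z(E)$. In particular, $\lambda$ is multiplicative under $\ot$.
\end{lem}

\begin{proof}
Modulo $x$ and $z$, the product $D\ot E$ is a complex of free $\bC[y]$-modules with homology $H(D\ot E)$. Passing to the iterated cone of the $y_k$ multiplies $Z$ by $\prod_k(1+e^{i\pi(1-|y_k|)})=Z(I')$. This cone has homology $H(D)\ot_\bC H(E)$.
\end{proof}

We say that $D$ has {\em spread} at most $\delta$ if $D\ot\sP(\phi)\subset\sP[\phi-\delta,\phi+\delta]$ for all $\phi$ and all spectators. By adjunction, $D$ and $D^\dagger$ have the same spread. If the spread is zero, we say that $D$ {\em preserves phases}.

\begin{prop}\label{prop:bound}
If $0\neq D\in\Hb(W)$ preserves phases, then $D\in\sP(\hat c/2)$, $\lambda(D)>0$ and
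$$
|\dim D|\ \le\ \lambda(D)\ .
$$
\end{prop}

\begin{proof}
Take the spectator $-W$. Then $D\simeq D\ot I$ is semistable of the same phase as $I$, and so $\lambda(D)>0$.

Next we show that $|\dim D'|\le C_1\rk D'$ for all $D'\in\Hb(W)$. Forget the $\bR$-grading and let $\chi$ be the Euler form. It is a bilinear pairing of Chern characters \cite{PV}. Brown and Walker \cite{BW} proved that for an isolated hypersurface singularity over $\bC$, a class in $K_0$ which pairs to zero with all classes has vanishing Chern character. Choose $F_1,\dots,F_r$ whose Chern characters span those of all factorisations. Then $\dim$ factors through the homomorphism $(\chi(F_j,-))_j:K_0\to\bZ^r$. Hence it is a linear combination of the $\chi(F_j,-)$.

For large $N$, the $N$-th powers of the variables act as zero on $F_j$. So $F_j$ is a summand of the iterated cone of these powers, which is an iterated extension of finitely many copies of the Koszul factorisation of the residue field. Therefore $|\chi(F_j,D')|$ is at most a constant times $\rk D'$, as required.

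All tensor powers of $D$ preserve phases, so they are semistable. Lemmas \ref{lem:res}\,d) and \ref{lem:lambda} give
$$
|\dim D|^N\le C_1\rk D^{\ot N}\le C_2\,\lambda(D)^N\ ,
$$
with $C_2$ independent of $N$. Let $N\to\infty$.
\end{proof}

\subsection{Topological defects}

\begin{defin}\label{def:top}
A defect $D\in\Hb(W)$ is {\em topological} if
\begin{enumerate}
\item[(T1)] for every spectator $U$, the functors $D\ot-$ and $D^\dagger\ot-$ take polystable objects of $\HMF(W+U)$ to polystable objects of the same phase;
\item[(T2)] $|\dim X|=\lambda(X)$ for every indecomposable summand $X$ of $D$.
\end{enumerate}
The full subcategory of topological defects is denoted by $\T(W)$.
\end{defin}

\begin{thm}\label{thm:T}
For every potential $W$, the category $\T(W)$ contains $I$ and is closed under direct sums, direct summands, $\ot$ and $\dagger$. It is semi-simple, and $\Hom(D,D'\sh t)=0$ for $D,D'\in\T(W)$ and $t<0$. If $D_1\in\T(W_1)$ and $D_2\in\T(W_2)$, then $D_1\boxtimes D_2\in\T(W_1+W_2)$.
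\end{thm}

\begin{proof}
Condition (T1) holds for $I$ and is preserved by the four operations. If $D$ satisfies it, then $D\simeq D\ot I$ is polystable of phase $\hat c/2$ by Proposition \ref{prop:unit}. This gives semi-simplicity and the vanishing for $t<0$.

Condition (T2) is preserved by sums, summands and $\dagger$. Let $X,X'\in\T(W)$ be simple, and let $Y_k$ be the simple summands of $X\ot X'$. By Proposition \ref{prop:bound},
$$
\sum_k\lambda(Y_k)=\lambda(X)\lambda(X')=|\dim(X\ot X')|\le\sum_k|\dim Y_k|\le\sum_k\lambda(Y_k)\ .
$$
So equality holds for each $k$.

Finally, $D_1\boxtimes I$ acts as $D_1$ does with spectator $W_2+U$. For simple $D_1$ it has the same $\lambda$ and $|\dim|$ as $D_1$, so the argument just given applies to its summands. Thus $D_1\boxtimes I$ is topological. So is $I\boxtimes D_2$, and hence their product.
\end{proof}

\subsection{Defects with non-zero quantum dimension}

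\begin{lem}\label{lem:descent}
Let $X$ be a defect from $W'$ to $W$ with non-zero quantum dimensions. If $X^\dagger\ot X$ preserves phases, then so does $X\sh t$ for some $t\in\bR$.
\end{lem}

\begin{proof}
Fix a spectator $U$, and let $\mathsf Q(\phi)$ consist of the $M\in\HMF(W+U)$ with $X^\dagger\ot M\in\sP(\phi)$. By assumption $X\ot\sP(\phi)\subset\mathsf Q(\phi)$.

Every $M$ is a summand of $X\ot X^\dagger\ot M$. By adjunction it follows that $\Hom(\mathsf Q(\phi),\mathsf Q(\phi'))=0$ for $\phi>\phi'$. Applying $X\ot-$ to the HN filtration of $X^\dagger\ot M$ gives an HN filtration of $X\ot X^\dagger\ot M$ for $\mathsf Q$. Such filtrations are functorial and idempotents split, so $M$ has one too. Thus $\mathsf Q$ is a slicing.

We have $\lambda(X^\dagger)\lambda(X)>0$, so after shifting $X$ we may assume $\lambda(X^\dagger)>0$. Then $\mathsf Q$ satisfies (i) and (ii) of Theorem \ref{thm:stab}, and differs from $\sP$ by an even integer. This integer can be read off from $K$. It does not depend on $U$, since $X^\dagger\ot-$ commutes with push-forward along the variables of $U$. A further shift of $X$ makes it zero.
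\end{proof}

\begin{cor}\label{cor:inv}
Every invertible defect in $\Hb(W)$ is topological after a shift.
\end{cor}

\begin{proof}
After a shift it preserves phases. Being an equivalence, it then preserves stable objects. Proposition \ref{prop:bound}, applied to the defect and to its inverse, gives (T2).
\end{proof}

\section{Fusion categories of matrix bifactorisations}\label{sec:fus}

A {\em fusion subcategory} of $\Hb(W)$ is a full subcategory which contains $I$, is closed under sums, summands, $\ot$ and $\dagger$, and is semi-simple with finitely many simple objects.

\subsection{Phases}

\begin{lem}\label{lem:spread}
Every object $X$ of a fusion subcategory $\C$ has spread at most $\hat c$.
\end{lem}

\begin{proof}
For $L\in\HMF(W)$ let $a(L)$ be the largest height in $H(L)$, minus $\hat c$. Let $\alpha$ be the maximum of $a(Y\ot K)$ over $Y\in\C$. It is finite because $\C$ has finitely many simple objects, and $\alpha\ge a(K)=0$. Choose $Y$ attaining it and put $L=Y\ot K$.

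The iterated cone $H(L)\ot_\bC K$ has the summand $K\sh{\alpha+\hat c}$. It is also an iterated extension of objects $L\sh s$ with $0\le s\le\hat c$. Applying $a(Y\ot-)$ gives
$$
2\alpha+\hat c\ \le\ a(Y\ot Y\ot K)+\hat c\ \le\ \alpha+\hat c\ .
$$
So $\alpha=0$, that is, there are no maps $K\sh t\to Y\ot K$ for $t>0$ and $Y\in\C$. By adjunction there are no maps $X^\dagger\ot K\to K\sh t$ for $t<0$. Thus all heights in $H(X^\dagger\ot K)$ are non-negative.

Let $E\in\HMF(W+U)$ have phase $\phi$, and let $j^*$ be restriction to $x=0$. For $F\in\HMF(U)$ of phase $\psi$,
$$
\Hom\big(F,\,j^*(X\ot E)\big)\simeq\Hom\big((X^\dagger\ot K)\boxtimes F\sh{-\hat c},\,E\big)\ .
$$
The first argument on the right restricts to $H(X^\dagger\ot K)\ot_\bC F\sh{-\hat c}$. By Lemma \ref{lem:res}\,a) it lies in $\sP(\ge\psi-\hat c)$. So both sides vanish for $\psi>\phi+\hat c$. The same lemma now gives $\phi^+(X\ot E)\le\phi^+(j^*(X\ot E))\le\phi+\hat c$. The lower bound follows by adjunction from the upper bound for $X^\dagger$.
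\end{proof}

\begin{prop}\label{prop:small}
Let $\C$ be a fusion subcategory with $\lambda>0$ on its simple objects. If $\C$ is tensor generated by objects of spread less than $1$, then all its objects preserve phases.
\end{prop}

\begin{proof}
Let $X$ be the sum of $I$, finitely many such generators and their adjoints. Then $X^\dagger\simeq X$, and $X$ has spread $\delta<1$. Choose $N$ such that $X^{\ot N}$ contains every simple object. Let $E$ be semistable and put $M=X^{\ot N}\ot E$. Then $X\ot M$ is a summand of a sum of copies of $M$.

Let $G$ be the top factor of $M$, of phase $\psi$. Let $\mathcal G$ be the class of subobjects in $\sP(\psi)$ of sums of copies of $G$. We claim that $X\ot\mathcal G\subset\mathcal G$. For $G'\in\mathcal G$ there is a triangle $G'\to M^{\oplus m}\to Q$ with $Q\in\sP(\le\psi)$. Consider
$$
X\ot Q[-1]\longrightarrow X\ot G'\longrightarrow X\ot M^{\oplus m}\ .
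$$
The left term lies in $\sP(<\psi)$ because $\delta<1$, and the right term lies in $\sP(\le\psi)$. Hence $X\ot G'\in\sP[\psi-\delta,\psi]$. By Lemma \ref{lem:lambda} and \eqref{eq:ray}, $X\ot G'\in\sP(\psi)$. Its map to the top factor of $X\ot M^{\oplus m}$ is a monomorphism, since the kernel lifts to the left term. This proves the claim.

In particular $X^{\ot N}\ot G\in\sP(\psi)$. Since $\Hom(X^{\ot N}\ot G,E)\simeq\Hom(G,M)\ne0$, we get $\psi\le\phi(E)$. So no object of $\C$ raises phases. By adjunction none lowers them.
\end{proof}

\subsection{Polystability}

The next lemma is known in greater generality, as a consequence of \cite{CST}. We give a short proof in the case we need. The trace argument goes back to Linchenko \cite{Lin}.

\begin{lem}\label{lem:ss}
Let $\C$ be a fusion category with a spherical structure whose dimensions are positive. Let $\C$ act by exact functors on a $\bC$-linear abelian category of finite length with finite dimensional morphism spaces. Then $X\ot S$ is semi-simple for every $X\in\C$ and every simple object $S$.
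\end{lem}

\begin{proof}
We first show that every non-zero $f:S\to X\ot S$ is split. Let $B\in\C$ be the internal endomorphism algebra of $S$ \cite{Os}. Morphisms $Y\ot S\to Y'\ot S$ correspond to $B$-module maps $Y\ot B\to Y'\ot B$, so endomorphisms have traces in $\C$. Let $\mathcal N$ be the ideal of those $g$ for which $\mathrm{tr}(gh)=0$ for all $h$. Taking partial traces shows that $\mathcal N$ is stable under the action of $\C$. It contains no non-zero idempotent, because dimensions are positive. As the objects $Y\ot S$ have only finitely many indecomposable summands, $\mathcal N$ is nilpotent.

If $f$ were not split, then $hf=0$ for all $h:X\ot S\to S$, and $f\in\mathcal N$. The composite of the monomorphisms $S\to X\ot S\to X\ot X\ot S\to\cdots$ would eventually vanish, which is absurd.

For simple objects, write $S'\le S$ if $S'$ embeds in some $X\ot S$. This is a preorder with finitely many isomorphism classes below $S$. If $S'\le S\le S'$, every embedding $S'\to X\ot S$ splits: compose it with an embedding $X\ot S\to X\ot Y\ot S'$ and use the first part. Choose $S_0\le S$ minimal. Then every simple subobject of any $Y\ot S_0$ is a summand, so $Y\ot S_0$ is semi-simple. By adjunction $S$ is a quotient, and hence a summand, of such an object. The claim follows.
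\end{proof}

\begin{thm}\label{thm:rec}
Let $\C\subset\Hb(W)$ be a fusion subcategory with $\lambda(X)=|\dim X|$ for all simple $X$. Then $\C\subset\T(W)$ in each of the following cases:
\begin{enumerate}
\item[a)] $\C$ is tensor generated by objects of spread less than $1$;
\item[b)] $\hat c<1$;
\item[c)] $\C$ is graded by a finite group, with trivial component contained in $\T(W)$.
\end{enumerate}
\end{thm}

\begin{proof}
The squared norm of a simple $X$ is $|\dim_lX\dim_rX|$, and it is positive \cite[Thm.\,2.3]{ENO}. So $\lambda$ is a positive character of the fusion ring, and therefore equals the Frobenius-Perron dimension. Hence $\C$ is pseudo-unitary and has a spherical structure with positive dimensions \cite[Prop.\,8.23]{ENO}. By Lemma \ref{lem:ss} it remains to show that $\C$ preserves phases.

In case a) this is Proposition \ref{prop:small}. Case b) reduces to a) by Lemma \ref{lem:spread}. In case c), $X^\dagger\ot X$ lies in the trivial component for simple $X$. By Lemma \ref{lem:descent} some $X\sh t$ preserves phases. A tensor power of $X$ lies in the trivial component, so $t=0$.
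\end{proof}

By iteration, case c) covers all nilpotent fusion subcategories with $\lambda=|\dim|$, for arbitrary $W$. These include the ones generated by Kramers-Wannier type duality defects.

\section{Topological defects for simple singularities}\label{sec:ADE}

\subsection{The potential $x^d$}

Let $d\ge3$, $\eta=e^{2\pi i/d}$ and $[l]=\sin(\pi l/d)/\sin(\pi/d)$. For $J\subset\bZ_d$ put $f_J=\prod_{j\in J}(x-\eta^jy)$. Let $\hat P_J$ be the rank one bifactorisation with $d_1=f_J$ whose even generator has degree $(1-|J|)/d$. The category $\Pd$ consists of the direct sums of the $\hat P_J$ with $J$ a non-empty proper cyclic interval. It is a fusion subcategory for every $d$ \cite[Sect.\,3.5]{DRCR}. One computes $\lambda(\hat P_J)=[\,|J|\,]$. By \cite{CR1}, the quantum dimensions of $\hat P_J$ are $\sum_{j\in J}\eta^{\pm j}$, up to a sign independent of $J$. Moreover
\begin{equation}\label{eq:arc}
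\Big|\sum_{j\in J}\eta^j\Big|\ \le\ [\,|J|\,]\ ,
\end{equation}
with equality exactly for cyclic intervals. So $\Pd\subset\T(x^d)$ by Theorem \ref{thm:rec}\,b). The opposite inclusion follows from the next statement.

\begin{prop}\label{prop:A}
Let $D\in\Hb(x^d)$. If $D\ot K$ is semistable of the same phase as $K$ and $|\dim_lD|=\lambda(D)$, then $D\in\Pd$.
\end{prop}

\begin{proof}
Take $D$ reduced. The cokernel $M$ of $d_1$ is a graded module over $\bC[x,y]/(x^d-y^d)$, free over $\bC[y]$, and it determines $D$. Up to shifts,
$$
M/yM\simeq\bigoplus_i\bC[x]/(x^{l_i})\ ,\qquad d>l_1\ge l_2\ge\cdots\ .
$$
Accordingly $D\ot K\simeq D/yD$ is a sum of shifts of the factorisations $(x^{l_i},x^{d-l_i})$, on which $|Z|=2\sin(\pi l_i/d)$. They all have the same phase, so $\lambda(D)=\sum_i[l_i]$.

On $V=M/(y-1)M$ the operator $x$ satisfies $x^d=1$. Let $n_j$ be the multiplicity of its eigenvalue $\eta^j$, and put $J_i=\{j\,|\,n_j\ge i\}$. The kernels of successive products of the $x-\eta^jy$ filter $M$. The quotients are sums of shifts of $\bC[x,y]/(x-\eta^jy)$, with $n_j$ summands. By additivity,
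$$
|\dim_lD|=\Big|\sum_jn_j\eta^j\Big|=\Big|\sum_i\sum_{j\in J_i}\eta^j\Big|\ .
$$

Choose homogeneous lifts $v_i\in M$ of the generators of $M/yM$. The elements $x^kv_i$ with $k<l_i$ form a $\bC[y]$-basis of $M$. So the $\bC[x]$-submodule of $V$ generated by $v_1,\dots,v_r$ has dimension at least $l_1+\dots+l_r$. Its dimension is at most $\sum_j\min(n_j,r)=|J_1|+\dots+|J_r|$. Thus the partition $(|J_i|)$ of $\dim V$ dominates $(l_i)$. Since $l\mapsto[l]$ is strictly concave on $0\le l\le d$, Karamata's inequality and \eqref{eq:arc} give
$$
\lambda(D)=\sum_i[l_i]\ \ge\ \sum_i[\,|J_i|\,]\ \ge\ |\dim_lD|\ .
$$
By assumption both are equalities. Hence $l_i=|J_i|$, and every $J_i$ is a cyclic interval.

Now $M$ is a module over $R=\bC[x,y]/(f_{J_1})$. As $l_1=\deg f_{J_1}$, the submodule $Rv_1$ is free of rank one, and $M/Rv_1$ is free over $\bC[y]$. The ring $R$ is Gorenstein and $M/Rv_1$ is maximal Cohen-Macaulay, so $\mathrm{Ext}^1_R(M/Rv_1,R)=0$. Thus $Rv_1$ splits off. The complement has the invariants $(l_i,J_i)_{i\ge2}$, and by induction $D\simeq\bigoplus_i\hat P_{J_i}\sh{t_i}$. Both $D\ot K$ and $\hat P_{J_i}\ot K$ have the phase of $K$, so all $t_i$ vanish.
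\end{proof}

\subsection{Types D and E}

The simple singularities, their Coxeter numbers $d$, and sets of labels $L$ are as follows.
$$
\begin{array}{c|ccccc}
\text{type}&A_{d-1}&D_{d/2+1}&E_6&E_7&E_8\\ \hline
W&x^d&x^{d/2}+xy^2&x^3+y^4&x^3+xy^3&x^3+y^5\\
d&\ge3&\ge6,\text{ even}&12&18&30\\
L&0&0,\,d-2&0,6&0,8,16&0,10,18,28
\end{array}
$$
In each case $\hat c=1-2/d$. Put
$$
A=\bigoplus_{l\in L}\hat P_{\{-l/2,\dots,l/2\}}\ \in\Pd\ .
$$
The index sets are symmetric, so $|\dim A|=\lambda(A)$.

By Kn\"orrer periodicity, $D\mapsto D\boxtimes I$ is a tensor equivalence $\Hb(x^d)\to\Hb(x^d+z^2)$, and we identify the two categories. This preserves $\lambda$ and $|\dim|$. It also preserves the hypothesis of Proposition \ref{prop:A}, because $(D\boxtimes I)\ot K\simeq i_*(D\ot K)$.

For $W$ of type D or E, \cite{CRCR} provides a defect $X$ from $x^d+z^2$ to $W$ with non-zero quantum dimensions and $X^\dagger\ot X\simeq A$. (The gradings of the summands are forced by self-duality.) This makes $A$ a connected separable algebra. By \cite{CR2}, the functor $D\mapsto X^\dagger\ot D\ot X$ is a tensor equivalence from $\Hb(W)$ to the $A$-bimodules in $\Hb(x^d)$.

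Under the equivalence $\Pd\simeq\C(N{=}2,d)_{NS}$ of \cite{DRCR,RW}, $A$ corresponds to $\bigoplus_{l\in L}[l,0]$. This lies in the integer spin part of $\widehat{\mathfrak{su}(2)}_{d-2}$. By the classification in \cite{Os}, $A$ defines the module category of the same Dynkin type as $W$. Let $\mathcal B$ be the category of $A$-modules in $\C(N{=}2,d)_{NS}$. Its module endofunctors are given by $A$-bimodules.

\begin{thm}\label{thm:ADE}
Let $W$ be one of the potentials in the table. There is a tensor equivalence
$$
\T(W)\ \simeq\ \mathcal E\hspace{-.8pt}nd_{\C(N=2,d)_{NS}}(\mathcal B)\ ,
$$
and $\T(x^d)=\Pd$. Moreover, $\T(W)$ is the largest fusion subcategory of $\Hb(W)$ on whose simple objects $\lambda=|\dim|$.
\end{thm}

\begin{proof}
Type A was settled above. In the other cases, let $\D\subset\Hb(W)$ consist of the $D$ with $X^\dagger\ot D\ot X\in\Pd$. It is equivalent to the category of $A$-bimodules in $\Pd$, so it is a fusion subcategory. We show that $\D=\T(W)$. By Theorem \ref{thm:T} and Lemma \ref{lem:descent} we may assume that $X$ and $X^\dagger$ preserve phases.

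Let $D\in\T(W)$ be simple. Then $X^\dagger\ot D\ot X$ preserves phases, and
$$
|\dim(X^\dagger\ot D\ot X)|=|\dim D|\,|\dim A|=\lambda(D)\lambda(A)=\lambda(X^\dagger\ot D\ot X)\ .
$$
By Proposition \ref{prop:A}, $D\in\D$.

Conversely, a simple $D\in\D$ is a summand of $X\ot X^\dagger\ot D\ot X\ot X^\dagger$. Hence it is a summand of $Y=X\ot P\ot X^\dagger$ for some simple $P\in\Pd$. The defect $Y$ preserves phases, and $|\dim Y|=\lambda(Y)$ by the same computation. Applying Proposition \ref{prop:bound} to all summands of $Y$ gives $|\dim D|=\lambda(D)$. So $\D\subset\T(W)$ by Theorem \ref{thm:rec}\,b). That theorem also gives the last statement.
\end{proof}

\begin{remark}
By Theorem \ref{thm:T} and Corollary \ref{cor:inv}, the category $\T(W_1+\dots+W_r)$ of a sum of simple singularities contains all external products of the above defects, and all symmetries of the sum. In particular it contains the rational defects of the Gepner models together with the permutation defects.
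\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:stab}}\label{app}

We treat sums of powers first, and then pass to linear subspaces and along finite covers. The second step adapts Polishchuk's method of inducing t-structures \cite{Po}, as used by Li \cite{Li}. The first is guided by the Fukaya categories of polygons with coefficients in \cite{HKS}.

Call a slicing {\em admissible} if it satisfies (i) and (ii). If the factorisations carry an additional grading by a finite group, we also require invariance under shifts of that grading. We use two results from \cite[Lem.\,6.1, Lem.\,6.4, Thm.\,7.1]{Br}. Two slicings have {\em distance} at most $\epsilon$ if $\sP'(\phi)\subset\sP[\phi-\epsilon,\phi+\epsilon]$ for all $\phi$.
\begin{itemize}
\item[(B1)] Two slicings which are compatible with the same $Z$ and have distance less than $1$ are equal.
\item[(B2)] Let $\sP$ be compatible with $Z$, with $|Z|$ bounded away from zero on non-zero semistable objects. (Then $\sP(J)$ has finite length for intervals of length less than $1$.) If $\epsilon<\frac18$ and $|Z'-Z|<\sin(\pi\epsilon)|Z|$ on these objects, there is a slicing compatible with $Z'$ at distance less than $\epsilon$ from $\sP$.
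\end{itemize}

\subsection{Lifting and uniqueness}

For an admissible slicing, the triangle \eqref{eq:cone} gives
\begin{equation}\label{eq:pm}
\phi^\pm(E)\ \le\ \phi^\pm(i_*i^*E)\ \le\ \phi^\pm(E)+2\gamma\ .
\end{equation}
Iterate this over all variables. Since the iterated cone is $H(E)\ot_\bC K$, the phases $\phi^\pm(E)$ differ from the extreme heights in $H(E)$ by a bounded amount.

\begin{lem}\label{lem:lift}
Let $F:\HMF(W)\to\D$ be a triangulated functor to a category of graded matrix factorisations with an admissible slicing $\sP$. Assume that $F$ commutes with $\sh t$, multiplies $Z$ by a positive constant, and has a left adjoint $G$. Assume further that
\begin{enumerate}
\item[a)] the cone $CA$ of the unit $A\to FGA$ lies in $\sP(\ge\phi^-(A))$;
\item[b)] the sets of heights in $H(E)$ and $H(FE)$ are at uniformly bounded Hausdorff distance.
\end{enumerate}
Then the subcategories $\{E\,|\,FE\in\sP(\phi)\}$ form an admissible slicing.
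\end{lem}

\begin{proof}
Fix $E$ and $\phi$. Let $A\to FE\to B$ be the triangle with $A\in\sP(>\phi)$ and $B\in\sP(\le\phi)$, and let $E_1$ be the cone of $GA\to E$. The octahedral axiom gives a triangle $CA\to B\to FE_1$. Its first map vanishes by a), so $FE_1\simeq B\oplus CA[1]$. Iterating, we get maps $E\to E_N$ with $FE_N\simeq B\oplus A_N$ and $A_N\in\sP(>\phi+N)$. Their fibres are iterated extensions of objects in $G\sP(>\phi)$.

By b), the heights in $H(E_N)$ fall into a group which stays bounded and a group which tends to infinity with $N$. Differentials lower the heights of generators by at most $1$. So for large $N$ the second group spans a subfactorisation of the reduced representative of $E_N$. Let $E''$ be the quotient. The images of these two objects under $F$ have separated phases, so $FE''\simeq B$ by uniqueness of truncations. Then $F$ takes the fibre of $E\to E''$ to $A$. Thus HN filtrations lift.

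Finally, let $B=0$ and $FL\in\sP(\le\phi)$. By adjunction every map $E\to L$ factors through $E_N$. For large $N$ the generators of $E_N$ have lower degree than all elements of $L$, so the map is zero.
\end{proof}

By \eqref{eq:cone} the lemma applies to $F=i_*\sh{-\gamma}$. So an admissible slicing induces one on every coordinate hyperplane.

We prove uniqueness by induction on $n$, the case $n=0$ being clear. Let $\sP,\sP'$ be admissible. After adding an even integer to the phases of $\sP'$, they induce the same slicing on a hyperplane. For $E\in\sP'(\phi)$ we then have $i_*i^*E\in\sP[\phi,\phi+2\gamma]$. By \eqref{eq:pm}, $E\in\sP[\phi-2\gamma,\phi+2\gamma]$. As $2\gamma<1$, (B1) gives $\sP=\sP'$.

Inducing down to the origin shows that $K$ is semistable of phase $\hat c/2$ modulo $2\bZ$. The statement about hyperplanes follows from uniqueness. It remains to construct one admissible slicing.

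\subsection{Sums of powers}

Fix $d\ge3$ and put $w=2/d$, $\gamma=\frac12-\frac1d$. Let $\D_N$ be the category of graded factorisations of $x_1^d+\dots+x_N^d$ with the additional natural grading by $(\bZ_d)^N$. We construct by induction an admissible slicing on $\D_N$ with $\rk\le C|Z|$ on semistable objects. For $N=0$ the phase is the height. Let $\sP$ be the slicing on $\D_{N-1}$, and let $m(F)$ be the sum of $|Z|$ over the HN factors of $F$.

\medskip\noindent{\em Step 1: Decomposition.}
Put $x=x_N$. For $j\in\bZ_d$, let $e_jE\in\D_{N-1}$ be the component of $E/xE$ of degree $j$ in the last copy of $\bZ_d$. Let $s_jF$ be the product of $F$ with the factorisation $(x,x^{d-1})$, whose generators have heights $-\gamma,\gamma$ and finite degrees $j,j+1$. Then $e_js_j=\sh{-\gamma}$, $e_{j+1}s_j=\sh\gamma$, all other $e_ks_j$ vanish, and
\begin{equation}\label{eq:adj}
\Hom(E,s_jF)=\Hom(e_jE\sh\gamma,F)\ ,\qquad\Hom(s_jF,E)=\Hom(F,e_{j+1}E\sh{-\gamma})\ .
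\end{equation}

If all but one of the $e_kE$ vanish, then $E\simeq0$. Indeed, the reduced differential then involves $x$ only through $x^d$. After setting the other variables to zero, its square is divisible by $x^{2d}$.

Taking fibres of the units $E\to s_je_jE\sh\gamma$ now shows two things. First, the image of $s_j$ is the common kernel of the $e_k$ with $k\ne j,j+1$. Second, the images of $s_0,\dots,s_{d-2}$ form a semi-orthogonal decomposition. Each $E$ is filtered by objects $s_j\pi_jE$, with $j=d-2$ as the subobject and $j=0$ as the quotient.

For $0\le t\le1$ put
$$
\beta_j(t)=\tfrac{(2j+1)(1-t)}d\ \ (0\le j\le d-2)\ ,\quad\beta_{d-1}(t)=\tfrac{(d-1)(1-t)}d\ ,\quad Z_t=\sum_{j=0}^{d-2}e^{i\pi\beta_j(t)}Z\circ\pi_j\ .
$$
Let $\tilde e_j=e_j\sh{2j(1-t)/d}$ for $0\le j\le d-1$. Evaluating on the images of $s_0,\dots,s_{d-2}$ gives
\begin{equation}\label{eq:Zt}
2\sin(\pi t/d)\,Z_t=\sum_{j=0}^{d-1}Z\circ\tilde e_j\ .
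\end{equation}
Hence $Z_1$ is a positive multiple of $Z$. Also $Z_t\circ s_j$ is a positive multiple of $e^{i\pi\beta_j(t)}Z$ for all $j$, including $j=d-1$. Call a slicing $\sP_t$ of $\D_N$ {\em adapted} if it is compatible with $Z_t$ and $s_j\sP(\phi)\subset\sP_t(\phi+\beta_j(t))$ for all $j\in\bZ_d$.

\medskip\noindent{\em Step 2: The slicing at $t=0$.}
Let $\sP_0(\phi)$ be the extension closure of the $s_j\sP(\phi-\beta_j(0))$ with $j\le d-2$. The only morphisms between different components are $\Hom(s_jF,s_{j+1}F')=\Hom(F\sh{1-w},F')$, and $\beta_{j+1}(0)-\beta_j(0)=w$. So if $s_jF$ has larger phase than $s_{j+1}F'$, then both $\Hom$ and $\mathrm{Ext}^1$ from the former to the latter vanish. We may therefore refine the filtration of Step 1 by HN filtrations and sort its factors by phase. Thus $\sP_0$ is a slicing. It is adapted, because $\pi_ks_{d-1}=\sh{1-(k+1)w}$.

\medskip\noindent{\em Step 3: Estimates.}
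Let $\sP_t$ be adapted, $t>0$ and $E\in\sP_t(\phi)$. By \eqref{eq:adj}, $e_jE\in\sP[\phi-\beta_j-\gamma,\phi-\beta_{j-1}+\gamma]$. Inserting the values of $\beta_j(t)$ gives
\begin{equation}\label{eq:ends}
\tilde e_jE\in\sP[\phi-\gamma_t,\phi+\gamma_t]\ ,\qquad\gamma_t=\tfrac12-\tfrac td\ .
\end{equation}
As $\cos\pi\gamma_t=\sin(\pi t/d)$, equation \eqref{eq:Zt} yields $\sum_jm(e_jE)\le2|Z_t(E)|$. We have $\rk E=\sum_j\rk e_jE$. Moreover $|Z(\pi_jE)|\le\sum_k|Z(e_kE)|$, since $Z(e_jE)=e^{-i\pi\gamma}Z(\pi_jE)+e^{i\pi\gamma}Z(\pi_{j-1}E)$. Therefore
$$
\rk E\le2C\,|Z_t(E)|\ ,\qquad|Z_{t'}(E)-Z_t(E)|\le4\pi d\,|t-t'|\,|Z_t(E)|\ .
$$
Both bounds also hold for $\sP_0$, where $|Z_0(E)|=\sum_j|Z(\pi_jE)|$. By (B2), for $\epsilon<\frac18$ and $|t-t'|<\sin(\pi\epsilon)/4\pi d$ there is a slicing $\sP_{t'}$ compatible with $Z_{t'}$, at distance less than $\epsilon$ from $\sP_t$.

\medskip\noindent{\em Step 4: Deformation.}
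Suppose that a triangulated functor $e$ takes $\sP_{t'}(\phi)$ into $\sP[\phi+a,\phi+a+1]$ for all $\phi$, with $a$ fixed. Then its kernel is closed under HN truncations. Indeed, let $G\to E\to Q$ be the truncation at $\psi$ and $eE=0$. Then $eG\simeq eQ[-1]$ lies in both $\sP(>\psi+a)$ and $\sP(\le\psi+a)$.

If the image of $s_j$ is closed under truncations, then $\sP_{t'}$ restricts to it. After subtracting $\beta_j(t')$, the restriction is compatible with $Z$ and at distance less than $1$ from $\sP$. By (B1), the condition on $s_j$ in the definition of adapted slicings holds at $t'$.

For $t=0$ apply this to the functors $\pi_k$. It gives the condition for $j\le d-2$. That suffices for \eqref{eq:ends} at $t'$ with $1\le j\le d-2$, and these $e_j$ cut out the image of $s_{d-1}$. So $\sP_{t'}$ is adapted for some $t'>0$. For $t>0$ take $\epsilon\le t/d$. Then $2\gamma_t+2\epsilon\le1$, so the argument applies to all $e_k$, and $\sP_{t'}$ is adapted. The step size is bounded below once $t>0$, so we reach $t=1$.

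\medskip\noindent{\em Step 5: Invariance.}
Let $\sP_1,\sP_1'$ both be adapted, and put $e=\bigoplus_je_j$. Let $E\in\sP_1(\phi)$, and let $G\to E\to Q$ be given by its top factor for $\sP_1'$, of phase $\psi$. By \eqref{eq:ends}, $0\ne eG\in\sP(\ge\psi-\gamma)$ and $eQ[-1]\in\sP(<\psi-\gamma)$. Hence $\psi-\gamma\le\phi^+(eE)\le\phi+\gamma$. With the dual estimate, the distance is at most $2\gamma$, so $\sP_1=\sP_1'$.

All $\beta_j(1)$ vanish. So the shifts of the finite grading, and the functors $\sh s$ combined with translation of phases, preserve the property of being adapted. Therefore $\sP_1$ is admissible.

\subsection{General polynomials}

The functor which forgets the finite grading on $\D_N$ has a right adjoint $F$. Here $FGA$ is the sum of all shifts of $A$ in the finite grading. So Lemma \ref{lem:lift} gives an admissible slicing on $\HMF(x_1^d+\dots+x_N^d)$.

Any form $\tilde W(y)$ of degree $d$ is a sum of $d$-th powers of linear forms. By adding cancelling pairs we may assume that these span all linear forms. Then $\tilde W$ is the restriction of $x_1^d+\dots+x_N^d$ to a linear subspace. Inducing along a flag of hyperplanes gives an admissible slicing on $\HMF(\tilde W)$.

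For general $W$, write $w_k=2a_k/d$ with integers $a_k$ and $d\ge3$. Put $\tilde S=\bC[y]$, $x_k=y_k^{a_k}$ and $\tilde W(y)=W(x)$. The group $\Gamma$ of the cover preserves $\tilde W$, and by uniqueness it preserves the slicing. Let $F=\tilde S\ot_S-$, which does not change $H$ or $Z$. Its left adjoint is $G=\Hom_S(\tilde S,S)\ot_{\tilde S}-$. Thus $FG$ is the tensor product with the bimodule
$$
\bigotimes_k\ \bC[y_k,y_k']/(y_k^{a_k}-y_k'^{\,a_k})\,\sh{2(a_k-1)/d}\ .
$$
Filter each factor by the submodules generated by successive products of the linear factors of $y_k^{a_k}-y_k'^{\,a_k}$, leaving $y_k-y_k'$ to the last. The smallest submodule of the resulting filtration is the image of the unit. The other subquotients are graphs of elements of $\Gamma$, shifted by $\sh s$ with $s>0$. So condition a) of Lemma \ref{lem:lift} holds, and $\HMF(W)$ has an admissible slicing. This completes the proof of Theorem \ref{thm:stab}.

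\end{document}
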